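# The sharp threshold for the phase transition in interpolation inequalities on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou Dagher and Dolbeault introduced a family of interpolation inequalities on $\mathbb S^d$ whose phase transition is of first or second order, depending on an exponent $\theta$. We prove, in every dimension, that the threshold is the value $\theta_0$ suggested by the bifurcation from the constants if and only if $p\le p_1(d)$, where $p_1(d)$ is explicit. The optimal constant in the improved logarithmic Sobolev inequality follows as a limit case.

*Keywords:* interpolation; optimal constants; rigidity; symmetry breaking; phase transition.

## 1. Introduction

Let $d\sigma$ be the uniform probability measure on $\mathbb S^d$ and let $2<p<2^*$, where $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. For $\lambda>0$ and $\theta\ge\theta_\star:=d(p-2)/(2p)$, Bou Dagher and Dolbeault [4] study
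$$\mu(p,\theta,\lambda):=\inf_{\|u\|_2=1}\frac{(p-2)\|\nabla u\|_2^2+\lambda}{\|u\|_p^{2/\theta}},\qquad \lambda_{\rm T}(p,\theta):=\inf\{\lambda:\ \mu(p,\theta,\lambda)<\lambda\}.$$
There is *symmetry* when the constants are the only optimal functions. The constants become unstable at $\lambda=d\theta$, so $\lambda_{\rm T}\le d\theta$. Equality amounts to
$$\|\nabla u\|_2^2\ge\frac{d\theta}{p-2}\big(\|u\|_p^{2/\theta}-1\big)\quad\text{whenever }\|u\|_2=1.\tag{1}$$
The right-hand side is non-increasing in $\theta$. Hence (1) holds exactly on a half-line $\theta\ge\theta_\bullet(p)$, with $\theta_\bullet\ge\theta_\star$. Below $\theta_\bullet$, symmetry breaks while the constants are still stable, which is a first order transition.

Write $\theta=(p-2)/(p-2+\gamma)$. The exponent $\theta_\star$ and the exponent $\theta_0$, at which the formal expansion of [4] shows that the bifurcating branch changes direction, correspond to
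$$\gamma_\star=\frac{2d-p(d-2)}d,\qquad\gamma_0=\frac{d(d+1)(p-1)}{(d+2)(d+3)}\,\gamma_\star .$$
They coincide at $p_0=2+\frac{4d+6}{d(d+1)}$. Let $x=d\gamma_\star/(p-1)$, a decreasing function of $p$, and
$$\Pi(x):=4(d+3)\big((d+3)x-6\big)\big((d+2)x-4\big)+2(d+1)(d+3)\big((2d+5)x-12\big)-3d(d+1)x .$$
We denote by $p_1(d)$ the value of $p$ for which $x$ is the largest root of $\Pi$. Since $\Pi(\frac6{d+3})<0<\Pi(4)$, we have $2<p_1<p_0$. For instance,
$$p_1(1)=\tfrac{\sqrt{137}-1}2,\qquad p_1(2)\approx3.969,\qquad p_1(3)=\tfrac{427}{127}.$$
As $d\to\infty$, $p_0-p_1\sim\frac{15}{2}d^{-3}$ and $2^*-p_1\sim6d^{-2}$.

**Theorem 1.** *Let $d\ge1$ and $2<p<2^*$. Then $\theta_\bullet\ge\theta_0$, with equality if and only if $p\le p_1(d)$. If $p\le p_1(d)$, then:*

- *for $\theta\ge\theta_0$, there is symmetry if and only if $\lambda\le d\theta$;*
- *for $\theta_\star\le\theta<\theta_0$, we have $\lambda_{\rm T}<d\theta$.*

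In particular, the natural guess $\theta_\bullet=\max\{\theta_0,\theta_\star\}$ fails on $(p_1,p_0]$ in every dimension.

**Corollary 2.** *Let $d\ge1$ and $\gamma=\frac{4(d+1)}{(d+2)(d+3)}$. If $\|u\|_2=1$, then*
$$\int_{\mathbb S^d}u^2\log u^2\,d\sigma\le\frac2\gamma\log\Big(1+\frac\gamma d\|\nabla u\|_2^2\Big),$$
*and $\gamma$ cannot be increased.*

Our second theorem concerns the endpoint $\theta=\theta_\star$. Let $\mathcal C_{\rm GNS}$ be the optimal constant in $\|\nabla f\|_2^{\theta_\star}\|f\|_2^{1-\theta_\star}\ge\mathcal C_{\rm GNS}\|f\|_p$ on $\mathbb R^d$. Concentrating test functions give
$$\mu(p,\theta_\star,\lambda)\le\kappa_\star:=(p-2)|\mathbb S^d|^{-2/d}\,\mathcal C_{\rm GNS}^{2/\theta_\star}.$$

**Theorem 3.** *(i) If $d=1$, then $\lambda_{\rm T}(p,\theta_\star)=\min\{\kappa_\star,\theta_\star\}$ for all $p>2$.*

*(ii) There is a universal constant $C$ such that, if $d\ge C$ and $p_0+Cd^{-3}\le p<2^*$, then $\theta_\bullet=\theta_\star$ and $\lambda_{\rm T}(p,\theta_\star)=d\theta_\star<\kappa_\star$.*

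The identity $\lambda_{\rm T}(p,\theta_\star)=\kappa_\star$ is stated in [4] for $d\le2$ and conjectured for $d\ge3$. Part (i) gives its correct form for $d=1$, and part (ii) disproves the conjecture. In large dimensions, $\theta_\bullet$ is now known outside an interval of exponents of length $O(d^{-3})$. We do not determine $\theta_\bullet$ for $p>p_1$ in general.

Let us recall what was known. Inequality (1) with $\theta=1$ is due to Bidaut-Véron and Véron [3] and to Beckner [2]. Improvements based on the *carré du champ* method [1] appear in [8, 9, 10]. They lead to Theorem 1 of [4], which gives (1) for
$$\gamma^\#=\frac{d(d+3)}{(d+1)(d+2)}\,\gamma_0-\Big(\frac{p-1}{d+2}\Big)^2$$
when this number is nonnegative. At $p=2$ it equals $(4d-1)/(d+2)^2$. The threshold $\theta_\bullet$ is approximated numerically in [4] for $d=1$. The related quartic stability estimates of [5, 6, 12] do not identify it, and the sharp inequality of [14] involves a third Lebesgue norm.

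The proof rests on a quantitative rigidity estimate for monotone solutions of the Euler–Lagrange equation. As in [4], we only use the equation for $\theta=1$. We measure how far a power of the solution is from being affine, as is done in the nonlinear carré du champ method [3, 8]. Unlike in that method, the remainder is kept, and it is controlled by pointwise barriers which are exact at the bifurcation point.

Section 2 contains the reduction and the integral identities, and Section 3 the barriers. Rigidity for $d\ge2$ is proved in Section 4. Section 5 shows that the conditions are necessary, and Section 6 treats the circle.

## 2. Preliminary results

### 2.1. Reduction to a rigidity estimate

Let $m=p-2$ and let $z\in[-1,1]$ be a Cartesian coordinate on the sphere. A *monotone solution* is a smooth positive solution $u(z)$ of
$$-\Delta u+\frac\lambda m\,u=u^{p-1},\qquad\ell:=\lambda-d>0,\tag{2}$$
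with $u'>0$ on $[-1,1]$. We set $\nu=\|\nabla u\|_2^2/\|u\|_2^2$.

**Lemma 4.** *Let $\gamma>0$. If $\ell>\gamma\nu$ for all monotone solutions, then (1) holds with $\theta=m/(m+\gamma)$, strictly for non-constant functions. If moreover $\gamma=\gamma_\star$, then $\kappa_\star>d\theta_\star$.*

*Proof.* The function $\bar\mu=\mu(p,1,\cdot)$ is concave, with $\bar\mu(d)=d$ and $\bar\mu(\lambda)<\lambda$ for $\lambda>d$. By compactness and rearrangement, for $\lambda>d$ it is attained by a non-constant, non-decreasing solution $u(z)$ of (2). The derivative $u'$ solves a linear elliptic equation on $\mathbb S^{d+2}$, so $u'>0$.

For almost every $\lambda$ we have $\bar\mu'/\bar\mu=1/(\lambda+m\nu)$. Hence
$$Q(s):=\frac{\bar\mu(d+\gamma s)}{d}\Big(1+\frac{ms}{d\theta}\Big)^{\theta-1}$$
is increasing, with $Q(0)=1$. If $\|u\|_2=1$ and $s=\|\nabla u\|_2^2$, the definition of $\bar\mu(d+\gamma s)$ gives $Q(s)\|u\|_p^2\le(1+\frac{ms}{d\theta})^\theta$. This proves the first claim. The second follows by letting $u$ concentrate. ∎

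### 2.2. An autonomous system

We use the constants $D=d+4$ and
$$b=\frac{dm-2}{d+2},\quad\delta=m-2b>0,\quad\omega_0=1+b,\quad\bar\gamma=\delta\omega_0,\quad c=\frac{\bar\gamma}{d+3},$$
$$k_0=2-(d+1)b,\qquad q=\delta+\frac{k_0}{d+1},\qquad j=\frac{2(d+2)\delta k_0}{(d+1)(d+3)}.$$
They satisfy $(d-2)b+d\delta=2$, $d\gamma_\star=(d+2)\delta$, $d\gamma_0=(d+1)(d+2)c$ and $x=d\delta/\omega_0$.

For a monotone solution, a dot denotes $\frac u{u'}\frac d{dz}$, and
$$X=1-z^2,\quad G=\frac{Xu'^2}{u^2},\quad Y=\frac{zu'}u,\quad E=\frac{uu''}{u'^2}-\omega_0,\quad F=\dot E .$$
The following quantities are polynomials in $E$. For functions of $E$, a prime means $d/dE$.
$$\beta=b+E,\quad\omega=1+\beta,\quad k=2-(d+1)\beta,\quad f=2m+6-d\beta,$$
$$N=\omega(\delta-2E),\quad B=(d+2)\beta E,\quad A=2N-B,\quad Z=kA-D\beta B .$$
With $S=Y-\beta G$, we have $\dot Y=1+\beta Y$ and $\dot G=-2S$.

Since $\Delta u=Xu''-dzu'$, equation (2) implies $u(\Delta u)'-(p-1)u'\Delta u+\lambda uu'=0$, that is,
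$$\ell=(d+2)YE+G(N-F).\tag{3}$$
Taking $z=1$ shows that $E\not\equiv0$. Differentiating (3), with $U=DF-A$, gives
$$(d+2)DE+DSU=G\,(\dot U+kU+Z-fF).\tag{4}$$
For any number $E_*$, with $\beta_*=\beta(E_*)$, $N_*=N(E_*)$ and $\varpi=X^{d/2}u^{2-m+2\beta_*}$, equation (3) can also be written
$$\big(\varpi\,G\,(E-E_*)\big)^{\displaystyle\cdot}=\varpi\,\mathcal H_*,\qquad\mathcal H_*=(d+2)E_*Y+N_*G-\ell .\tag{5}$$
The case $E_*=\delta/2$ is the local form of the Kazdan–Warner identity [13].

### 2.3. Integral identities

Let $[v]_i=\|u\|_2^{-2}\int XG^{i-1}v\,u^2\,d\sigma$. An integration by parts gives
$$(d+2i)[Yv]_i=\big[\dot v+(2+(2i-1)\beta)v\big]_{i+1},\quad\text{so that}\quad D[Sv]_2=[\dot v+kv]_3 .\tag{6}$$
Testing (3) and (4) with a function $P(E)$, we obtain
$$D\ell\,[P]_2=\big[MP+F\big((d+2)EP'-2P\big)\big]_3,\qquad M:=D\bar\gamma+(4\delta-2)E+(d-2)E^2,\tag{7}$$
$$(d+2)D\,[EP]_2=\big[(Z-fF)P-F(DF-A)P'\big]_3 .\tag{8}$$

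**Lemma 5.** *With $J=F+\omega(2+3\beta)$, we have*
$$\mathcal T:=\frac{d(d+2)D}{d+1}(\ell-\gamma_0\nu)=j[J]_3+(d+2)D\,[qE-E^2]_2,\tag{9}$$
$$d(\ell-\gamma_\star\nu)=\big[-\delta k_0+(d+1)(qE-E^2)\big]_2 .\tag{10}$$

*Proof.* Integrating $(zX^{d/2}u^2)'$ and $(zX^{d/2+1}u'^2)'$ over $[-1,1]$ gives
$$d-(d+1)[1]_1=2[Y]_1,\qquad\mathcal J:=(d+2)\nu-(d+3)[1]_2=2[Y\omega]_2=\tfrac2D[J]_3 .$$
Testing (5) with $z$, for $E_*=\delta/2$, gives $2\ell[Y]_1=2[E]_2+\delta\mathcal J$. By (3) and (6), $\ell[1]_1=[\bar\gamma+(\delta-b)E-E^2]_2$. Hence
$$d\ell=\delta\mathcal J+(d+1)[\bar\gamma+qE-E^2]_2 .$$
Eliminating $[1]_2$ gives (9), and eliminating $\mathcal J$ gives (10). ∎

Set $\Psi_1=Z-fF$ and $\Psi_2=F(DF-A)-E\Psi_1$. By (8), $[\Psi_2]_3=-(d+2)D[E^2]_2$ and
$$\mathcal T=[\mathcal P]_3,\quad\mathcal P:=jJ+q\Psi_1+\Psi_2,\qquad\mathcal P_0:=\mathcal P|_{E=0,F=c}=\frac{(d+2)\,c\,\omega_0^2}{d^2(d+1)(d+3)}\,\Pi(x).\tag{11}$$

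## 3. Pointwise estimates

In Sections 3 and 4, $d\ge2$ and $u$ is a monotone solution. Then $b>-\frac12$ and $(d+2)\delta\le4$.

### 3.1. The range of $E$

The polynomial $A$ is concave, positive at $0$, and negative at $-\omega_0$ and at $\delta/2$. Let $E_-<0<E_+$ be its roots. Then $N>0$ on $[E_-,E_+]$.

**Lemma 6.** *We have $E_-\le E\le E_+$, that is, $A\ge0$.*

*Proof.* Take $E_*=E_\pm$ in (5). Since $(d+2)\beta_*E_*=2N_*>0$, at a zero of $\mathcal H_*$ we find
$$\dot{\mathcal H}_*=(d+2)E_*+\ell(E-E_*)+N_*G(\beta+\beta_*).$$
This has the sign of $E_*$ wherever $E/E_*>1$. On a component of that set, $\varpi G(E-E_*)/E_*$ is positive and vanishes at both ends. So $\mathcal H_*/E_*$ must pass from positive to negative values, which is impossible. ∎

### 3.2. Barriers for $F$

For a continuous, piecewise smooth function $\Phi(E)$, set
$$a=\frac{A-D\Phi}{d+2},\quad n=\beta+\frac{N'-\Phi'}{d+2},\quad\mathcal B=\beta^2E+n\Phi,\quad\mathcal H=E-aS+G\mathcal B .$$
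Let $\psi>0$ solve $\dot\psi=(\Phi'-N')\psi$. By (3),
$$\big(X^{d/2+1}\psi\,G(F-\Phi)\big)^{\displaystyle\cdot}=(d+2)X^{d/2+1}\psi\,\mathcal H .$$
Thus $\mathcal H$ passes from positive to negative values on any component of $\{F>\Phi\}$, and from negative to positive values on any component of $\{F<\Phi\}$.

Where $a>0$, we have $\mathcal H/a=h_0+Gh_1-Y$ with $h_0=E/a$ and $h_1=\beta+\mathcal B/a$. At a zero of $\mathcal H$,
$$(\mathcal H/a)^{\displaystyle\cdot}=(h_0'+Gh_1')(F-\Phi)+I_0+GI_1,\tag{12}$$
where $I_0=h_0'\Phi-1-(\beta+2h_1)h_0$ and $I_1=h_1'\Phi+h_1(\beta-2h_1)$. Note that $h_0'>0$ if $a$ is concave and $a(0)>0$.

**Lemma 7.** *If $k_0\ge0$, then $F\ge0$.*

*Proof.* We first check that $2N+B\ge0$. If $E<0<\beta$, this follows from $(d+2)\beta\le4\omega$. If $\beta\le0<E$, then $2|\beta|\le\delta-2E$ and $(d+2)E\le2\omega$, so that
$$|B|\le N .\tag{13}$$
In the other cases $B\ge0$.

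Take $\Phi=0$. On a component of $\{F<0\}$, $E$ is strictly monotone, so $A>0$. We compute
$$A^2I_0=-2N(2N+B),\quad I_1=\beta^2I_0,\quad A^2h_1'=4N^2+2(d+2)\beta^2(\bar\gamma+2E^2).$$
Hence (12) is negative at every zero of $\mathcal H$, a contradiction. ∎

The upper barrier is needed in the window $\frac{12}{2d+5}\le x\le\frac{10}{d+4}$, that is,
$$b_-:=\frac{2d-2}{d^2+2d+2}\le b\le\frac{4d-2}{2d^2+d+2},\qquad\frac{12}{2d^2+d+2}\le\delta\le\frac{10}{d^2+2d+2}.\tag{14}$$
The value $b_-$ enters through
$$\tilde k:=k-f/D=\big(2d+2-2m-(d+2)^2\beta\big)/D,$$
whose value at $E=0$ has the sign of $b_--b$.

**Lemma 8.** *In the window (14),*
$$F\le\Phi(E):=c-\eta E+c_2E^2,\qquad\eta=\frac{2+(d-2)\delta}D,\quad c_2=\frac{d-4}{d+5}.$$

*Proof.* Let $\rho=\frac3{d+5}$, $\chi=1-2\rho$ and $e=b-\eta$. For this $\Phi$,
$$a=c-2bE-(2-\rho)E^2=c+\rho E^2-2\beta E,\qquad n=\tfrac e2+\chi E .$$

*Step 1: the size of $e$.* We have $De=6b-(2d-2)\delta$, and $r=b/\delta$ ranges over $[\frac{d-1}5,\frac{2d-1}6]$. So $-4b\le De\le\min\{\delta,\frac{6b}{2d-1}\}$. Moreover
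$$-\frac{be}c=\frac{2(d+3)}{dD}\,\frac{r(2d-2-6r)}{1+r}$$
decreases with $r$. Using also $(d+3)b\le2\omega_0$, we obtain
$$-\tfrac23b\le e\le\tfrac b3,\qquad-\tfrac85\chi c\le be\le\tfrac{2c}D,\qquad e^2\le\tfrac{32\chi}{5D}c<\tfrac3{10}c .\tag{15}$$

*Step 2: $I_0$, $I_1$ and $h_1'$ are nonnegative where $a>0$.* Expanding, we find
$$a^2I_0=E^2C_0,\qquad a^2I_1=E\mathcal BC_0+a\Phi C_1,\qquad\mathcal B=\tfrac e2a+E\mathcal B_1,$$
where
$$\begin{aligned}C_0&=\rho a+(2-3\rho)c+be-e^2+(6\rho-1)eE+\rho(6-11\rho)E^2,\\C_1&=\chi(a+\Phi)+2\rho c-be-(1-\tfrac\chi2)eE+(2\rho^2+\chi^2)E^2,\\\mathcal B_1&=\beta^2+\tfrac12e\beta+\tfrac12e^2+\chi(\Phi+eE).\end{aligned}$$
Also $\Phi=\frac a2+\frac c2+eE+(2-\frac72\rho)E^2$. Completing squares and using (15) gives
$$\Phi\ge\tfrac c4,\qquad\mathcal B_1\ge\tfrac\chi2a,\qquad C_1\ge\big(\rho+\tfrac\chi4\big)c\ge\tfrac{13c}{4(d+5)}.$$
In the same way $C_0\ge0$ reduces to $2d^2-11d+84\ge\frac49(d-13)^2$, which is true. Next,
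$$4(1-\rho)\Phi-C_0=(2-3\rho)a+\rho c-be+(e+\tfrac52\chi E)^2+(\tfrac74-3\rho)E^2\ge0 .$$
Since $E\mathcal B\ge-e^2a^2/(16\mathcal B_1)\ge-e^2a/(8\chi)$, it follows that
$$a^2I_1\ge a\Phi\Big(C_1-\frac{(1-\rho)e^2}{2\chi}\Big)\ge\frac{a\Phi c}{d+5}\Big(\frac{13}4-\frac{16}5\Big)\ge0 .$$
Finally, for all real $E$,
$$\mathcal B_1\ge\tfrac78\beta^2+\chi\big(c+2eE-\beta E+(2-3\rho)E^2\big)\ge\chi\big(c+2eE+\tfrac37E^2\big)\ge0 .$$
The leading coefficient of $\mathcal B_1$ is at most $2-\rho$, so $(\mathcal B_1')^2\le4(2-\rho)\mathcal B_1$. Therefore
$$a^2h_1'=a^2+aE\mathcal B_1'+\big(c+(2-\rho)E^2\big)\mathcal B_1\ge0 .$$

*Step 3: conclusion.* We use the barrier $\bar\Phi=\min\{\Phi,A/D\}\ge0$, which equals $\Phi$ on the interval $\{a>0\}$. Outside this interval, the function $\mathcal H$ associated with $\bar\Phi$ is
$$E(1+\beta^2G)-\frac{\tilde kAG}{(d+2)D}.$$
To the right of the interval, $E>0$ and $\tilde k\le0$, so $\mathcal H>0$. To the left, $E<0$, and $a\le0$ forces $\beta<0$. Since $m\le2$, this gives $\tilde k>0$ and $\mathcal H<0$.

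On a component of $\{F>\bar\Phi\}$, $E$ increases. So $\mathcal H$ would have to pass from positive to negative values inside $\{a>0\}$. This contradicts (12) and Step 2. ∎

## 4. Rigidity in dimension $d\ge2$

**Proposition 9.** *If $d\ge2$ and $p\le p_1(d)$, then $\ell>\gamma_0\nu$ for every monotone solution.*

Since $\Pi(\frac{12}{2d+5})<0$ for $d\ge2$, there are two cases: either $b\le b_-$, or (14) holds and $\mathcal P_0\ge0$. We show that $\mathcal T>0$ in both.

### 4.1. The case $b\le b_-$

Here $m\le\frac75$ and $k_0\ge\frac{2d+3}5\delta$, so that
$$\tfrac47\,\tfrac{d+2}{d+3}\,\delta\le j/q\le\tfrac85 .$$
At the zero of $k$ we have $E\ge\frac25\delta$ and $A<0$. Hence $k>0$ on $[E_-,E_+]$, and $f-4\omega=2m+k-3\beta>0$.

Let $R$ solve $R'=-fR/(2N)$ with $R(0)=1$, and let $v=1-2E/\delta$. Then $R\ge v$ for $E\le0$ and $0<R\le v$ for $E\ge0$. Thus $qER<qE-E^2$ for $E\ne0$. We apply (8) with $P=R$, use $F\ge0$ in $J$, and complete the square in $F$. This gives
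$$\frac{\mathcal T}q>\Big[\frac jq\,\omega(2+3\beta)+R\,\Gamma\Big]_3,\qquad\Gamma=\tilde kA-D\beta B-\frac{fB^2}{8DN}.$$
The integrand is nonnegative in each of three regions.

- **$E\le0$.** Here $\tilde k\ge0$ and $f\le2D$. Also $N\ge2\max\{\omega,-\beta\}|E|\ge|E|$, because $A\ge0$. Hence $\Gamma\ge20\beta^2|E|$. The first term is negative only if $\beta<-\frac23$, and it is at least $-\frac2{15}$. In that case $|E|\ge\frac16$ and $R\Gamma>1$.

- **$\beta\le0<E$.** Here $f\le8$, $\tilde k\ge\frac23$ and $\beta\ge-\frac12$. By (13),
$$\Gamma\ge2\tilde kN+|B|\big(2+3\beta-\tfrac{9f}{8D}\big)\ge\tfrac43N-|B|>0 .$$

- **$E>0$ and $\beta>0$.** We use $A,B\le2N=2\delta v\omega$ and $\tilde k\ge-(d+2)^2E/D$. Since $k>0$, we have $(d+3)\beta\le2\omega$ and $D\beta\le2+3\beta$. With $vE\le\delta/8$ and $v^2E\le2\delta/27$, we get
$$-R\Gamma\le\tfrac{d+2}{d+3}\,\delta\,\omega(2+3\beta)\Big(\tfrac{8(d+3)}{27D}+\tfrac14+\tfrac f{32D}\Big).$$
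As $f\le9$, the last factor is at most $\frac8{27}+\frac14<\frac47$.

### 4.2. The window (14)

In the window,
$$\tfrac\delta2\le k_0\le\tfrac75,\qquad\delta\le q\le\tfrac{22}{15}\delta,\qquad-b-\tfrac5{d+6}\le E\le\tfrac25\delta .\tag{16}$$
The bounds on $E$ hold because $A$ is negative at both endpoints.

Let $\varepsilon=\frac12$ if $d\le5$ and $\varepsilon=1$ if $d\ge6$. Set $g=E+\varepsilon E^2$ and $\Lambda=1+\varepsilon q$. By (7), $D\ell[g]_2=[\Psi_3]_3$, where
$$\Psi_3=Mg+EF\big(d+(2d+2)\varepsilon E\big).$$

**Lemma 10.** *Assume (14). There is a constant $\xi\ge0$ such that, for $E$ as in (16) and $0\le F\le\Phi(E)$,*

*(i) $jJ+\Lambda\Psi_2>0$;*

*(ii) $\mathcal P+\xi\Psi_3\ge\mathcal P_0$, strictly if $E\ne0$.*

The lemma completes the proof of Proposition 9. If $[g]_2\ge0$, then (9) gives $\mathcal T\ge[jJ+\Lambda\Psi_2]_3>0$. If $[g]_2\le0$, then $\mathcal T\ge[\mathcal P+\xi\Psi_3]_3>0$.

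To prove it, write $f=f_0-dE$, $Z=2\bar\gamma k_0-WE$ and $W=W_0-\zeta E$, where
$$f_0=4+2b+(d+2)\delta,\quad W_0=4+2b+\delta\big(4d-2+(5d+4)b\big),\quad\zeta=(d-2)(2+E)-(4d+2)\delta .$$
With $w=5\omega_0+3E$, we have
$$\Psi_2=DF^2-2(\bar\gamma-wE)F-2\bar\gamma k_0E+WE^2 .$$
For $d\ge6$, (14) and (16) give $\delta\le\frac15$, $b\le\frac{11}{40}$, $q\le\frac{10}7\delta$, $-0.7\le E\le0.08$, and
$$\zeta\ge2(d-6),\qquad W_0\ge4+\tfrac4D+(4d+4.8)\delta\ge4+\max\big\{\tfrac{24}d,\,12.2\,\eta\big\}.\tag{17}$$

*Proof of (i).* If $E\ge0$, then $W\ge4+3d\delta$ and
$$\Psi_2\ge-\bar\gamma^2\Big(\frac1D+\frac{k_0^2}W\Big)\ge-\frac{\bar\gamma^2k_0}\delta\Big(\frac2D+\frac7{15d}\Big),\qquad jJ\ge\frac4{d+2}\,\frac{\bar\gamma^2k_0}\delta .$$
We conclude with $(d+2)\Lambda\le d+5$ and $\frac4{d+5}>\frac2D+\frac7{15d}$.

If $E\le0$, then $J\ge\omega_0(2+3b)-(5+6b)|E|$ and $2\Lambda\bar\gamma k_0\ge j(5+6b)$. Provided $w^2<DW$, we also have
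$$\Psi_2\ge2\bar\gamma k_0|E|-\frac{\bar\gamma^2}{D-w^2/W}.$$
Since $k_0\ge\delta/2$, it suffices to show that
$$D-\frac{w^2}W>\frac{d+3}{d+2}\,\frac{1+b}{2+3b}\Big(d+1+\varepsilon\big(d+\tfrac32\big)\delta\Big).$$

For $d=2,3,4,5$, $W$ is positive and concave in $E$, so $w^2/W$ is convex in $E$. At the two endpoints it is at most $3.2,\ 3.6,\ 4,\ 4.2$ respectively. The right-hand side is at most $2.75,\ 2.95,\ 3.3,\ 3.7$.

For $d\ge6$, the right-hand side is less than $\frac d2+1.8$. By (17) and $b\le\frac2{d+1}$,
$$\frac{w^2}W\le\frac{25d(d+3)^2}{4(d+6)(d+1)^2}<\frac d2+2.2 .\qquad∎$$

*Proof of (ii).* Write $F=c-\eta E+\phi$, so that $\phi\le c_2E^2$. We define $\xi$ by
$$(d+2)(d+6)c\,\xi=q(W_0-f_0\eta-dc)-2c\big(5\omega_0-\eta-(d+3)k_0\big)-j(5+6b-\eta).\tag{18}$$
This choice cancels the term linear in $E$, and
$$\mathcal P+\xi\Psi_3-\mathcal P_0=D\phi^2+s\phi+\mathsf rE^2,\qquad\mathsf r=r+\xi y,$$
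where
$$\begin{aligned}s&=2c+j-qf+E(10\omega_0-2D\eta+6E)+\xi E\big(d+(2d+2)\varepsilon E\big),\\r&=W_0+(q-E)\zeta-\eta(10\omega_0-D\eta+dq+6E)+6c+3j,\\y&=4\delta-2-d\eta+(d-2)E+\varepsilon\big(M+(2d+2)(c-\eta E)\big).\end{aligned}$$
It is enough to show that
$$\mathsf r+c_2s>0\ \text{ where }s\le0,\qquad4D\,\mathsf rE^2>s^2\ \text{ where }s>0 .\tag{19}$$

*Step 1: $0\le d\xi\le\frac{16}3q/\delta<8$.* For $d=2$,
$$\xi=\frac{49+74b-75b^2}{36(1+b)}\in[1.2,\,1.5].$$
For $d\ge3$, we have $\eta\le0.37$, $W_0-f_0\eta-dc\ge\frac52+\frac72d\delta$, $10\omega_0c\le\frac{22.5}{d+3}q$ and $j(5+6b)\le5.2\,\delta q$. With (14), these give $\xi\ge0$.

Next, $5\omega_0-\eta-(d+3)k_0\ge-\frac43$ and $qf_0\eta\ge\frac83c$, so the right-hand side of (18) is at most $qW_0$. Since $W_0\le4\omega_0(1+d\delta)\le4\omega_0\frac{d+12}{d+2}$, we get
$$d\xi\le\frac{4d(d+3)(d+12)}{(d+2)^2(d+6)}\,\frac q\delta\le\frac{16}3\,\frac q\delta .$$

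*Step 2: $s$ for $E\ge0$.* By Step 1, the last term of $s$ is at most $\frac{32}{15}q(1+1.2\delta)$. Also $f\ge4+2b+3.2\delta$, $j\le0.64\,\delta q$ and $2c\le0.6q$. Hence
$$s\le-(1.25+2b)\delta+(6+10b+6E)E\le(3+5b+2.4\delta)E .$$
In particular $s(0)<0$ and $s\le8E$. If $d\ge6$, then $s\le6E$.

*Step 3: $d\le5$.* The functions $r$ and $y$ are quadratic polynomials in $(b,E)$, and $(b,E)$ ranges over the quadrilateral given by (14) and (16). There they have the following lower bounds.

| $d$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| range of $b$ | $[\frac15,\frac12]$ | $[\frac4{17},\frac{10}{23}]$ | $[\frac3{13},\frac7{19}]$ | $[\frac8{37},\frac6{19}]$ |
| $r$, for $E\le0$ | $-8.7$ | $0$ | $4$ | $6$ |
| $r$, for $E\ge0$ | $-2.1$ | $4$ | $6$ | $6$ |
| $y$ | $5.6$ | $2$ | $-0.1$ | $-1.3$ |

For $E\ge0$, this gives $\mathsf r>3>16/D$. For $E\le0$, we have $10\omega_0-2D\eta+dq+6E>3>-\xi(d+(d+1)E)$, so $s\le s(0)<0$. Condition (19) now follows in each dimension:

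- if $d=2$, then $s(0)\le-9.6$, and for $E\le0$ we have $\mathsf r+c_2s\ge-8.7+6.7+2.7>0$;
- if $d=3$ or $4$, then $c_2\le0$;
- if $d=5$, then $\mathsf r>3$, $c_2=\frac1{10}$ and $s\ge-20$.

*Step 4: $d\ge6$.* Let $t=\max\{-E,0\}\le0.7$. Since $10\omega_0-D\eta+dq+0.48\le12.2$, (17) gives
$$r\ge4+\big(2(d-6)+\tfrac{12}D\big)t .$$
The function $y$ is convex in $E$, with $y(0)\ge-4+\frac8D+14\delta\ge-0.28\,d$ and $-2\le y'(0)\le d-6$. Therefore
$$\mathsf r\ge1.5\ \text{ if }E\ge0,\qquad\mathsf r\ge1.76+\Big(\tfrac{2(d-4)(d-6)}d+\tfrac{12}D\Big)t\ \text{ if }E\le0 .$$
From $d\xi<8$ and Step 2, we get $-qf_0-1-10.5\,t\le s\le6|E|$. The second part of (19) follows. So does the first, because
$$c_2(qf_0+1)\le1\qquad\text{and}\qquad\tfrac{2(d-4)(d-6)}d+\tfrac{12}D-10.5\,c_2\ge-1 .\qquad∎$$

### 4.3. Large dimensions

**Proof of Theorem 3 (ii).** Let $d$ be large and $k_0=\frac{d(d+1)}{d+2}(p_0-p)\le0$. All constants below are universal. We have $\delta=O(d^{-2})$ and, using Lemma 6, $|k_0|+|E|=O(1/d)$. Hence $W\ge3$, $f=O(1)$, $A=O(\delta+|E|)$ and $M=D\bar\gamma+O(|E|)$.

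Let $\langle v\rangle=[v]_3/[1]_3$. For $P=E^i$ with $i=1,3$, the left-hand side of (8) is nonnegative. Young's inequality then gives
$$\big\langle E^{i-1}(E^2+dF^2)\big\rangle\le\frac{C\delta^2}d\langle E^{i-1}\rangle .$$
Thus $\langle E^4\rangle^{1/4}=O(\delta/\sqrt d)$ and $\langle F^2\rangle^{1/2}=O(\delta/d)$. With $\Omega=\ell/(\bar\gamma[1]_3)$, identity (7) yields
$$\Omega[1]_2\ge\tfrac12,\qquad\Omega[E^2]_2=O(\delta^2/d),\qquad\Omega[E]_2=\langle E\rangle+O(\delta/d).$$
By (8) with $P=1$, another positive multiple of $[E]_2$ equals $-\langle E\rangle+O(\delta/d)$. Adding the two relations gives $\Omega[E]_2=O(\delta/d)$. By (10),
$$\Omega\,d(\ell-\gamma_\star\nu)\ge\delta\big(\tfrac12|k_0|-Cd^{-2}\big),$$
and Lemma 4 applies. ∎

## 5. A Taylor expansion near the bifurcation point

Let $d\ge1$. By the Crandall–Rabinowitz theorem on bifurcation from a simple eigenvalue [7], equation (2) has a smooth branch of solutions proportional to $1+\epsilon z+O(\epsilon^2)$, starting from $\lambda=d$. Along it, $E$ is smooth in $(\epsilon,z)$, and (3) reads
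$$-\frac{u'}u\,X^{-d/2}\big(X^{d/2+1}E\big)_z=\ell-GN .$$
The operator $v\mapsto(X^{d/2+1}v)_z$ is injective on smooth functions, and its values have integral zero. Solving order by order, we find
$$E=c\,\epsilon z+O(\epsilon^2),\qquad F=c+O(\epsilon),\qquad\ell=(d+2)c\,\epsilon^2+O(\epsilon^3).$$
By (11), there is a constant $C>0$ such that
$$\ell=\gamma_0\nu+\big(C\,\Pi(x)+o(1)\big)\nu^2 .\tag{20}$$
After normalizing $\|u\|_2=1$, criticality gives, along any branch,
$$\frac d{d\nu}\log\|u\|_p^2=\frac m{\lambda+m\nu}.\tag{21}$$

**Proof of Theorem 1, part 1/2.** If $\ell<\gamma\nu$ for all small $\epsilon>0$, integrating (21) shows that (1) fails for $\theta=m/(m+\gamma)$. By (20), this applies to every $\gamma>\gamma_0$. It also applies to $\gamma=\gamma_0$ if $p_1<p\le p_0$, since then $\Pi(x)<0$. If $p>p_0$, then $\theta_\bullet\ge\theta_\star>\theta_0$.

Conversely, let $d\ge2$ and $p\le p_1$. Proposition 9 and Lemma 4 give (1) for $\theta=\theta_0$, strictly for non-constant functions. Symmetry for $\theta\ge\theta_0$ and $\lambda\le d\theta$ follows by monotonicity in $\theta$ and from $\|u\|_p\ge\|u\|_2$. Only the case $d=1$, $p\le p_1$ remains. ∎

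## 6. The one-dimensional case

### 6.1. The period function

After rescaling, monotone solutions are the periodic orbits
$$v'^2=v^2-\tfrac2pv^p-\tfrac mp\,\mathrm e^{-\tau},\qquad\tau>0,$$
as in [4]. Write their minimal period as $2\pi T(\tau)/\sqrt m$, so that $\lambda=T^2$. The monotonicity of $T$ is known (see [11]), but we need finer information.

The action $K=\oint v'^2$ satisfies $K'=\frac m{2p}\mathrm e^{-\tau}\oint1$ and $(p+2)K=m\oint(v^2-\mathrm e^{-\tau})$. With $\vartheta=\frac{p+2}{2p}$ and $\varphi=(p+2)K/(m\,\mathrm e^{-\tau}\oint1)$, this gives
$$(p+2)\nu=\frac{T^2\varphi}{1+\varphi},\qquad(\varphi T)'=\varphi T+\vartheta T,\qquad\varphi(0)=0 .\tag{22}$$
Exchanging the order of integration produces two Beta integrals, and
$$\int_0^\infty\mathrm e^{-s\tau}T\,d\tau=\frac1{\sqrt{\pi m}}\Big(\frac pm\Big)^s\Big(\frac p2\Big)^{2s/m}\frac{\Gamma(s)\,\Gamma(2s/m)}{\Gamma(ps/m+1/2)}.$$
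By Binet's formulas for $\log\Gamma(s)$ and $\log\Gamma(s+\frac12)$, the right-hand side equals $s^{-1}\exp\int_0^\infty\mathrm e^{-s\tau}\mathcal K\,d\tau$, where
$$\mathcal K(\tau)=\frac1{2\tau}\Big(\coth\frac\tau2+\coth\frac{m\tau}4-\frac1{\sinh\frac{m\tau}{2p}}\Big).$$
Hence $T(0)=1$ and, with convolution on the half-line,
$$T'=\sum_{i\ge1}\frac{\mathcal K^{*i}}{i!},\qquad\tau T'=(\tau\mathcal K)'*T .\tag{23}$$
The alternating Taylor bounds for $\coth$ and $1/\sinh$ give $(K_0-K_2\tau^2)_+\le\mathcal K\le K_0$, with
$$K_0=\frac{(p-1)(p+2)}{24p},\qquad K_2=\frac{8+m^3+7m^3/p^3}{5760}.$$

### 6.2. Rigidity

**Proposition 11.** *If $d=1$ and $p\le p_1(1)$, then $\ell>\gamma_0\nu$ for every monotone solution.*

*Proof.* Let $\alpha=\frac{p-1}6$ and $a=\frac{7-p}{p-1}$. The assumption reads $p^2+p\le34$, and it implies
$$a\ge\tfrac38,\qquad\tfrac1{\alpha\vartheta}\le2a+\tfrac54,\qquad K_2\le\tfrac32aK_0^3 .$$
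The last inequality amounts to $13p^4-76p^3+63p^2-244p+364\le0$. This holds at $p=2$ and at $p=5.36$, and the left-hand side divided by $p^2$ is convex.

Set $y=T-1$, so that $\ell=y(2+y)$, and $r=a\ell\ge\frac34y$. By (22), the claim is $\ell>\alpha\varphi(1-r)$. We may assume $r<1$, and then $y<1$. By (22) again, it suffices that $h=T\ell/(\alpha(1-r))$ satisfies $h'>h+\vartheta T$. In the variable $t=K_0\tau$, this follows from
$$\frac{dT}{dt}>\frac{2T(1-r)(1+r+\frac54\ell)}{2+(3-r)\ell}.\tag{24}$$

The first two terms of the series (23) give
$$\frac{dT}{dt}\ge1+\frac t2-\frac a2t^2(3+t).$$
So $y\ge t$ as long as $at(2+t)\le1$. Since $T$ increases, this covers the range $r<1$. The bound $\mathcal K\le K_0$ gives $y\le\sum_{i\ge1}t^i/i!^2\le t+\frac27t^2$. Therefore
$$\frac{dT}{dt}\ge1+\frac y2-\frac{y^2}7-\frac a2y^2(3+y)\ge1+\frac y2-ry .$$
With this lower bound, (24) reduces to
$$r\Big(r(2+2y+2y^2+y^3)+y-\tfrac12y^2-y^3\Big)-\tfrac32y^2-y^3>0 .$$
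As $r\ge\frac34y$, the left-hand side is at least $\frac38y^2-\frac14y^3>0$. ∎

**Proof of Theorem 1, part 2/2.** Combine Proposition 11 with Lemma 4. ∎

**Proof of Corollary 2.** Let $p\to2$ in (1) with $\theta=\theta_0$. For optimality, note that the equation $-\Delta u=\lambda u\log u$ yields (3) with $m=0$, so (20) holds along its bifurcating branch. There the entropy has derivative $2/\lambda$ with respect to $\nu$, and we conclude as in Section 5. ∎

### 6.3. The critical exponent

**Lemma 12.** *For every $p>2$, $L=T'/T$ satisfies $L'<0$.*

*Proof.* The function $2\tau\mathcal K$ is a sum of two terms of the form $\coth s-\alpha/\sinh(\alpha s)$, with $\alpha\in(0,1)$ and $s$ proportional to $\tau$. Each is strictly concave, because $1+\cosh^2\ge2\cosh$ and $s^3\cosh s/\sinh^3s$ is decreasing. Since $\tau\mathcal K$ is bounded, $\mathcal N=(\tau\mathcal K)'$ is positive, with $\mathcal N'<0$. By (23),
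$$\tau L(\tau)=\int_0^\tau\mathcal N(s)\frac{T(\tau-s)}{T(\tau)}\,ds,\qquad L(\tau)=\int_0^1\mathcal N(s\tau)\frac{T((1-s)\tau)}{T(\tau)}\,ds .$$
We have $L'(0)=-K_0^2/2$. Suppose that $L'$ has a first zero $\tau_1$. The first formula shows that $\tau L$ increases on $[0,\tau_1]$. So the quotient in the second formula is non-increasing in $\tau$ there. This gives $L'(\tau_1)<0$, a contradiction. ∎

**Proof of Theorem 3 (i).** By (22), $\Lambda:=\lambda-\gamma_\star\nu=T^2/(1+\varphi)$, and $\Lambda'$ has the sign of
$$L-\frac{\vartheta+\varphi}{2+3\varphi}.$$
If $p\le6$, this is negative, since $L\le K_0<\frac13$ and $\vartheta\ge\frac23$. If $p>6$, the fraction increases with $\varphi$, and $\varphi'=2L(1+\varphi)>0$ at any zero of $\Lambda'$. By Lemma 12, $\Lambda'$ can only change sign from positive to negative.

Since $T$ increases, there is one monotone solution for each $\lambda>1$, and it is optimal for $\theta=1$. After normalizing $\|u\|_2=1$, it therefore maximizes $H=\|u\|_p^{2/\theta_\star}$ among functions with the same value of $\nu$. By the concavity of $\bar\mu$, $\nu$ is non-decreasing along the branch, and it runs from $0$ to $\infty$.

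Let $\mathcal M=(m\nu+\theta_\star\Lambda)/H$. By (21),
$$H'=m\nu'/\mathcal M,\qquad\mathcal M'=\theta_\star\Lambda'/H .$$
We have $\mathcal M(0)=\theta_\star$. As $\tau\to\infty$, the orbit converges to the Euclidean optimizer and $\Lambda\to0$, so $\mathcal M\to\kappa_\star$. The sign pattern of $\Lambda'$ gives $\mathcal M\ge\lambda_*:=\min\{\theta_\star,\kappa_\star\}$. Hence $H\le1+m\nu/\lambda_*$, which means $\lambda_{\rm T}\ge\lambda_*$. The reverse inequality follows from $\lambda_{\rm T}\le\theta_\star$ and $\mu\le\kappa_\star$. ∎
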